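\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{conjecture*}{Conjecture}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Partially rigid motions of many bodies]{Partially rigid motions of arbitrarily many bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moeckel has conjectured that a solution of the $n$-body problem which keeps one mutual distance constant keeps all of them constant. We prove two results toward this conjecture, valid for every $n$ and all positive masses. In the plane, if five sevenths of the bodies move rigidly, then the whole motion is a relative equilibrium. As a consequence, on every planar solution other than a relative equilibrium at least $\frac{10}{49}n^2-n$ of the distances vary, which is more than $40\%$ of them for large $n$. In any dimension, no solution with $n\ge3$ has exactly one variable distance. This settles Moeckel's conjecture that the $n$-body problem is unhinged.
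\end{abstract}

\maketitle

\section{Introduction}
The simplest motions of $n$ gravitating bodies are the \emph{relative equilibria}, along which every mutual distance $r_{ij}$ is constant. They go back to Lagrange for $n=3$ and were described in all dimensions by Albouy and Chenciner \cite{AC}. Moeckel \cite{Moe1,Moe2} asked whether gravity can hold some of the distances fixed while the others change. The first two terms below are his.

\begin{definition*}
A solution is \emph{partially rigid} if it has both constant and nonconstant mutual distances. It is \emph{hinged} if $n\ge3$ and exactly one distance is nonconstant. A \emph{rigid cluster} is a set of bodies whose distances from one another are all constant.
\end{definition*}

Throughout, the masses are positive and solutions are collision-free on an open time interval. Moeckel's results, both obtained with computer algebra, are as follows.

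\begin{theorem*}[Moeckel \cite{Moe1,Moe2}]
For $n=3,4$ there are no hinged solutions in any $\R^d$. For three equal masses in the plane there are no partially rigid solutions.
\end{theorem*}

He expects both statements to hold in general.

\begin{conjecture*}[Moeckel \cite{Moe1,Moe2}]
For all $n$, all $d$ and all positive masses,
\begin{enumerate}
\item[(a)] no solution is hinged;
\item[(b)] no solution is partially rigid.
\end{enumerate}
\end{conjecture*}

We prove (a). Toward (b), we prove that in the plane a positive proportion of the distances must vary. As far as we know, these are the first results on the conjecture which hold for every number of bodies.

\begin{theorem}\label{th_cluster}
A solution of the planar $n$-body problem having a rigid cluster of at least $5n/7$ bodies is a relative equilibrium.
\end{theorem}

Nothing is assumed about the remaining bodies or about the shape of the cluster. For instance, a rigid triangle makes a four-body motion rigid, and five rigid bodies do the same for seven.

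\begin{theorem}\label{th_proportion}
If a solution of the planar $n$-body problem is not a relative equilibrium, then at least $\frac{10}{49}n^2-n$ of its mutual distances are nonconstant.
\end{theorem}

Geometry alone gives only $n-2$, as one sees by letting one body swing around a vertex of a rigid figure formed by the others. In \cite{Moe1} Moeckel asks how many distances must be fixed to force a relative equilibrium. By Theorem~\ref{th_proportion}, in the plane any set of about $0.3\,n^2$ distances is enough. By Theorem~\ref{th_cluster}, $2\lceil 5n/7\rceil-3$ well chosen ones are enough, compared with the $2n-3$ needed for a rigid framework.

Our result in higher dimensions is somewhat stronger than (a).

\begin{theorem}\label{th_unhinged}
There is no partially rigid solution of the $n$-body problem in $\R^d$ whose nonconstant distances have constant ratios. In particular, there are no hinged solutions for any $n$ and $d$.
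\end{theorem}

We do not prove (b) in full, even in the plane. Theorem~\ref{th_cluster} says nothing when the largest rigid cluster is a pair, so it does not contain the three-body theorem of \cite{Moe2}. The limits of the method are discussed at the end of Section~\ref{sec_finite}.

As in \cite{Moe2}, the planar problem is reduced to showing that an algebraic system has finitely many solutions. Such results are usually proved by following a hypothetical curve of solutions into the complex domain and excluding each of its possible singularities \cite{HM,AK}. Recent examples are the work of Mitra and Cao on Saari's conjecture for four equal masses \cite{MC} and of Enciso and Peralta-Salas on point charges \cite{EP}. Closest to our argument is Zhou's study of one test particle among fixed centers \cite{Zhou}, which uses the fact that the particle can be at complex distance zero from at most two real centers at a time. With many moving bodies the singular forces can cancel, and we make no attempt to exclude this. Instead we count the cancellations, and find that a large cluster requires more of them than the curve can supply. The count is modeled on the proof of Nevanlinna's five-value theorem \cite{Nev}.

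Moeckel's question arose from a model of tidal friction in which some bodies are joined by damped springs. The proof of Theorem~\ref{th_cluster} allows such springs. Suppose each two of the bodies $1,\dots,k$ are joined by one, so that in addition to gravity body $p'$ exerts on body $p$ the force
$$\big(\phi_{pp'}(r_{pp'})+b_{pp'}\dot r_{pp'}\big)\frac{q_{p'}-q_p}{r_{pp'}},$$
where $\phi_{pp'}=\phi_{p'p}$ is of class $C^1$ and $b_{pp'}=b_{p'p}>0$.

\begin{corollary*}
Let $k\ge 5n/7$. Suppose a planar solution of the system with springs exists for all $t\ge0$, and that its mutual distances stay bounded and bounded away from zero. Then, in the center of mass frame, its $\omega$-limit set is nonempty and consists of relative equilibria.
\end{corollary*}

The deduction uses LaSalle's principle in the same way as Haus and Bambusi \cite{HB}, who treat a continuous elastic satellite.

\section{The planar $n$-body problem in a moving frame}\label{sec_frame}
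Identify the plane with $\C$. Newton's equations are
\begin{equation}\label{eq_newton}
\ddot q_i=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{r_{ij}^3},\qquad r_{ij}=|q_i-q_j|.
\end{equation}
Suppose the bodies $1,\dots,k$ form a rigid cluster, with $k\ge2$. Call the other $l=n-k$ bodies \emph{loose}. We use the index $p$ for bodies of the cluster and $j$ for loose bodies.

Attach a frame to the cluster by setting $u=(q_2-q_1)/r_{12}$, so that $|u|=1$, and writing
$$q_p=q_1+u\,a_p,\qquad q_j=q_1+u\,z_j.$$
Then $a_1=0$ and $a_2=r_{12}$. The distances from these two points determine a point of the plane up to reflection. By continuity, a body at constant distances from bodies $1$ and $2$ is therefore at rest in this frame. In particular the $a_p$ are distinct constants. Since any two bodies of the cluster can be used as bodies $1$ and $2$, we also have the following fact.

\begin{lemma}\label{lem_join}
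In the plane, a body at constant distances from two members of a rigid cluster is at constant distances from all of its members.
\end{lemma}

Divide the equation of motion of body $p$ by $u$. The acceleration due to the other bodies of the cluster becomes a constant $f_p\in\C$, and we obtain
\begin{equation}\label{eq_force}
\sum_{j}\frac{m_j(z_j-a_p)}{|z_j-a_p|^3}+f_p=\alpha+\beta a_p,\qquad p=1,\dots,k,
\end{equation}
where $\alpha=\ddot q_1/u$ and $\beta=\ddot u/u$. We will treat $\alpha$ and $\beta$ as unknown complex numbers. Then (\ref{eq_force}) is a condition on the positions of the loose bodies only.

\section{Solutions with a rigid cluster}
The following finiteness statement is proved in Section~\ref{sec_finite}.

\begin{proposition*}
Let $l\ge1$ and suppose that
\begin{equation}\label{eq_kl}
k\ge 2l+1,\qquad k>\tfrac52\,l-2.
\end{equation}
Fix distinct points $a_1,\dots,a_k\in\C$, constants $f_1,\dots,f_k\in\C$ and $l$ nonzero real masses $m_j$. Let $Z\subset\C^l$ be the set of configurations $z=(z_j)$, with the $z_j$ distinct from each other and from the $a_p$, such that (\ref{eq_force}) holds for some $\alpha,\beta\in\C$. Then $Z$ is finite.
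\end{proposition*}

\begin{proof}[Proof of Theorem~\ref{th_cluster}]
We may assume $l\ge1$. The hypothesis $k\ge5n/7$ says that $k\ge 5l/2$, which implies (\ref{eq_kl}). The continuous curve $z(t)$ lies in the finite set $Z$, so it is constant. Thus all of the bodies are at rest in the moving frame and all distances are constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_proportion}]
Choose a largest rigid cluster $C_1$, then a largest rigid cluster $C_2$ among the remaining bodies, and so on until no bodies are left. Single bodies count as clusters. Let the sizes be $k=k_1\ge k_2\ge\cdots$. By Theorem~\ref{th_cluster}, $k<5n/7$.

Consider a body of $C_b$ and an earlier cluster $C_a$, $a<b$. If $k_a\ge2$, then by Lemma~\ref{lem_join} and the maximality of $C_a$, at most one of the distances from this body to $C_a$ is constant. If $k_a=1$, maximality shows that the one such distance is not constant. In both cases at least $k_a-1$, and at least $k_a/2$, of these distances vary. So the number $V$ of nonconstant distances satisfies
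$$V\ge (k-1)(n-k)+\frac12\sum_{2\le a<b}k_ak_b .$$
If $k>n/2$, the first term alone gives $V\ge k(n-k)-n\ge\frac{10}{49}n^2-n$. If $k\le n/2$, we use
$$2\sum_{2\le a<b}k_ak_b=(n-k)^2-\sum_{a\ge2}k_a^2\ge(n-k)(n-2k)$$
to get $V\ge\frac14(n-k)(n+2k)-n\ge\frac14n^2-n$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The total energy, including the potential energy of the springs, has derivative $-\sum_{p<p'}b_{pp'}\dot r_{pp'}^2\le0$. The potential energy is bounded along the solution, so the velocities are bounded too. Hence the forward orbit lies in a compact subset of phase space, and its $\omega$-limit set is nonempty and invariant.

The energy is constant on this set. So on each solution in it, all $\dot r_{pp'}$ vanish and the bodies $1,\dots,k$ form a rigid cluster. The spring forces are then constant in the frame of Section~\ref{sec_frame} and only change the constants $f_p$. We conclude as in the proof of Theorem~\ref{th_cluster}.
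\end{proof}

\section{Finiteness proof}\label{sec_finite}
Suppose that $Z$ is infinite. It is a semialgebraic set, so it contains a nonconstant arc $z(\tau)$, defined for $\tau$ in a real interval, whose real coordinates are analytic and algebraic functions of $\tau$ (see \cite[\S2.9]{BCR}). The functions
$$z_j(\tau),\qquad w_j(\tau)=\overline{z_j(\tau)},\qquad r_{jp}(\tau)=|z_j(\tau)-a_p|$$
are then analytic and algebraic as well. They generate a finite extension of $\C(\tau)$, which is the field of meromorphic functions on a compact connected Riemann surface $X$. On $X$ we have
$$r_{jp}^2=(z_j-a_p)(w_j-\bar a_p).$$
There are no collisions on the arc, so none of the functions $z_j-a_p$, $w_j-\bar a_p$, $z_i-z_j$, $w_i-w_j$ $(i\ne j)$ vanishes identically. Put
$$G_p=\sum_j\frac{m_j(z_j-a_p)}{r_{jp}^3},\qquad H_p=\sum_j\frac{m_j(w_j-\bar a_p)}{r_{jp}^3}.$$
Equation (\ref{eq_force}) and its complex conjugate become the identities
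\begin{equation}\label{eq_GH}
G_p+f_p=\alpha+\beta a_p,\qquad H_p+\bar f_p=\alpha'+\beta'\bar a_p .
\end{equation}
Here $\alpha,\beta,\alpha',\beta'$ are meromorphic on $X$, as one sees by solving the equations with $p=1,2$.

For a point $x\in X$ and an index $p$, write
$$\xi_j=\ord_x(z_j-a_p),\qquad \eta_j=\ord_x(w_j-\bar a_p).$$
The $j$-th terms of $G_p$ and $H_p$ have orders
\begin{equation}\label{eq_orders}
-\tfrac12(\xi_j+3\eta_j)\qquad\text{and}\qquad-\tfrac12(3\xi_j+\eta_j)
\end{equation}
respectively. So these terms can have a pole only if $z_j(x)=a_p$ or $w_j(x)=\bar a_p$. For given $x$ and $j$, each of these two equations holds for at most one $p$.

The first step is to show that the moving frame cannot absorb any singularity.

\begin{lemma}\label{lem_const}
All of the functions $G_p$ and $H_p$ are constant.
\end{lemma}

\begin{proof}
Suppose $\alpha$ or $\beta$ has a pole at $x$, and let $N$ be the larger of their pole orders. Since the $a_p$ are distinct, (\ref{eq_GH}) shows that $G_p$ has a pole of order exactly $N$ for all $p$ with at most one exception.

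On the other hand, each loose body can produce a pole in at most two of the $G_p$. Since $k-1\ge2l$, we must have $k=2l+1$, and there must be $2l$ distinct indices $p(j),p'(j)$ with
$$z_j(x)=a_{p(j)},\qquad w_j(x)=\bar a_{p'(j)}.$$
For the one remaining index $p_0$, neither $G_{p_0}$ nor $H_{p_0}$ has a pole. Thus $p_0$ is the exception, and all of the other $G_p$ have poles of order $N$.

Fix $j$. For $p=p(j)$, only the $j$-th terms of $G_p$ and $H_p$ are singular, and $\eta_j=0$. By (\ref{eq_orders}), $H_{p(j)}$ has a pole of order $3N$. In the same way, $H_{p'(j)}$ has a pole of order $N/3$. So $H_{p(j)}$, $H_{p'(j)}$ and $H_{p_0}$ have three different pole orders, namely $3N$, $N/3$ and $0$. But by the second identity in (\ref{eq_GH}), all but at most one of the $H_p$ have the same pole order. This is a contradiction.

Hence $\alpha$ and $\beta$ have no poles and are constant. Interchanging the roles of $z$ and $w$ gives the same for $\alpha'$ and $\beta'$.
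\end{proof}

It follows that every pole of a term of $G_p$ or $H_p$ is cancelled by other terms. We now express this as an inequality. Write $s^+=\max(s,0)$, and let $\pi_j,\pi_j'\ge0$ be the pole orders of $z_j,w_j$ at $x$. Define
\begin{align*}
T(x,p)&=\sum_j(\xi_j^++\eta_j^+),\\
S(x,p)&=\sum_{i<j}\big(\min(\xi_i^+,\xi_j^+)+\min(\eta_i^+,\eta_j^+)\big),\\
E(x,p)&=\sum_{j:\,\xi_j>0}\pi_j'+\sum_{j:\,\eta_j>0}\pi_j ,
\end{align*}
where all sums run over loose bodies. Thus $T$ counts the complex encounters of loose bodies with body $p$, while $S$ counts those shared by two loose bodies.

\begin{lemma}\label{lem_local}
For every $x$ and $p$ we have $T\le\frac52S+\frac12E$.
\end{lemma}

\begin{proof}
Let $\xi^{(1)}\ge\xi^{(2)}\ge\cdots$ be the numbers $\xi_j^+$ in decreasing order, with $\xi^{(2)}=0$ if $l=1$. Define $\eta^{(1)}\ge\eta^{(2)}\ge\cdots$ likewise. We claim that
\begin{equation}\label{eq_gap}
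3(\xi^{(1)}-\xi^{(2)})\le\eta^{(1)}+\sum_{j:\,\xi_j>0}\pi_j' .
\end{equation}
This is clear if $\xi^{(1)}=\xi^{(2)}$. Otherwise there is a unique $j$ with $\xi_j=\xi^{(1)}>0$. By Lemma~\ref{lem_const}, either the $j$-th term of $H_p$ has no pole at $x$, or some other term has a pole of at least the same order. In both cases (\ref{eq_orders}) gives
$$3\xi^{(1)}+\eta_j\le3\xi^{(2)}+\eta^{(1)}.$$
Since $\eta_j\ge-\pi_j'$, this proves (\ref{eq_gap}). Using $G_p$ in place of $H_p$ gives
$$3(\eta^{(1)}-\eta^{(2)})\le\xi^{(1)}+\sum_{j:\,\eta_j>0}\pi_j .$$
Put $\Delta=(\xi^{(1)}-\xi^{(2)})+(\eta^{(1)}-\eta^{(2)})$. Adding the two inequalities, we get
$$2\Delta\le\xi^{(2)}+\eta^{(2)}+E.$$
Now $S=\sum_{\nu\ge2}(\nu-1)(\xi^{(\nu)}+\eta^{(\nu)})$. Therefore $2\Delta\le S+E$, and
$$T=\Delta+(\xi^{(2)}+\eta^{(2)})+\sum_{\nu\ge2}(\xi^{(\nu)}+\eta^{(\nu)})\le\Delta+2S\le\tfrac52S+\tfrac12E.\qedhere$$
\end{proof}

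It remains to sum over $x$ and $p$. For a meromorphic function $g$ on $X$ which is not identically zero, let $\deg g$ be its number of poles, counted with multiplicity. This is also its number of zeros. Put
$$D=\sum_j(\deg z_j+\deg w_j).$$
The arc is not constant, so $D>0$.

The function $z_j-a_p$ has exactly $\deg z_j$ zeros, and $w_j-\bar a_p$ has exactly $\deg w_j$. Hence
$$\sum_{x,p}T(x,p)=kD.$$

Next, fix $x$ and $i<j$. The number $\min(\xi_i^+,\xi_j^+)$ is positive for at most one $p$, and for that $p$ it is at most $\ord_x(z_i-z_j)$. So its sum over all $x$ and $p$ is at most
$$\deg(z_i-z_j)\le\deg z_i+\deg z_j.$$
The same holds for the $w$ coordinates. Each loose body belongs to $l-1$ pairs, and therefore
$$\sum_{x,p}S(x,p)\le(l-1)D.$$

Finally, for fixed $x$, each $\pi_j$ and each $\pi_j'$ occurs in $E(x,p)$ for at most one $p$. Hence
$$\sum_{x,p}E(x,p)\le D.$$

Lemma~\ref{lem_local} now gives $kD\le\frac52(l-1)D+\frac12D$, that is, $k\le\frac52l-2$. This contradicts (\ref{eq_kl}) and proves the Proposition. \qed

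\medskip
We do not claim that the constant $5/2$ is optimal, but it cannot be replaced by anything less than $1$. After $\alpha$ and $\beta$ are eliminated, (\ref{eq_force}) consists of $2k-4$ real equations in $2l$ real unknowns. So if $2\le k\le l+1$, then $Z$ is infinite for suitable $f_p$. A proof for clusters of at most half of the bodies would have to use the equations of motion of the loose bodies.

A proof for $k=2$ would also have to use the positivity of the masses, which the Proposition does not. In an example going back to Roberts \cite{Rob}, four unit masses are placed at $(\pm\cos\sqrt2\,t,0)$ and $(0,\pm\sin\sqrt2\,t)$, and a mass $-\frac14$ at the origin. Between collisions this is a solution of (\ref{eq_newton}), and the four sides of the rhombus have constant length.

\section{Hinged solutions}
We now prove Theorem~\ref{th_unhinged}. The idea is to continue the solution to a complex time at which the variable distances vanish, and to compare two formulas for a second derivative there.

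Suppose a partially rigid solution in $\R^d$ is given, and that each nonconstant distance has the form $r_{ij}=c_{ij}\,r(t)$ with $c_{ij}>0$ constant. Let $\Gamma$ be the graph on the $n$ bodies whose edges are these pairs. Fix the center of mass at the origin. Let $q$ be the $n\times d$ matrix whose rows are the positions, and put $v=\dot q$. Newton's equations take the form
\begin{equation}\label{eq_linear}
\ddot q=-Aq,\qquad A=A_0+r^{-3}N,
\end{equation}
where $A_0$ and $N$ are constant $n\times n$ matrices and
$$(Nq)_i=\sum_{j:\,ij\in\Gamma}m_jc_{ij}^{-3}(q_i-q_j).$$
The matrix $N$ is self-adjoint and positive semidefinite for the inner product $\sum m_ix_iy_i$ on $\R^n$. Its kernel consists of the vectors which are constant on each component of $\Gamma$.

The moment of inertia and the potential are
$$I=\frac1{\sum m_i}\sum_{i<j}m_im_jr_{ij}^2=I_0+I_1r^2,\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}}=U_0+\frac{U_1}r,$$
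with constants $I_1,U_1>0$. The Lagrange--Jacobi identity $\ddot I=2U+4h$, where $h$ is the energy, gives
\begin{equation}\label{eq_LJ}
\frac{d^2}{dt^2}\,r^2=\frac{2\mu}r+4\epsilon
\end{equation}
with $\mu=U_1/I_1>0$ and a real constant $\epsilon$. Integrating once,
$$r^2\dot r^2=P(r),\qquad P(r)=2\epsilon r^2+2\mu r-\gamma,$$
for some real $\gamma$.

Choose a time at which $\dot r\ne0$ and let $r_*$ be the value of $r$ there, so that $P(r_*)>0$. Near this time we can use $r$ as the independent variable. For one branch of the square root, (\ref{eq_linear}) becomes
\begin{equation}\label{eq_rODE}
\frac{dq}{dr}=\frac{r}{\sqrt P}\,v,\qquad\frac{dv}{dr}=-\frac r{\sqrt P}\,(A_0+r^{-3}N)\,q .
\end{equation}
This system is linear, so its solution continues analytically along any path in the complex $r$-plane which avoids $0$ and the roots of $P$. Choose such a path which starts at $r_*$ and tends to $0$ along a real segment $(0,r_1]$. If $\gamma=0$, then $P>0$ on $(0,r_*]$. In that case we take this interval as the path, and the solution stays real.

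From now on a dot means $(\sqrt P/r)\,d/dr$, and scalar products are extended bilinearly. Equation (\ref{eq_LJ}) remains true along the path, as do the formulas for the squared distances and for the center of mass. In particular the Gram matrix $B=qq^T$, which is a linear function of the squared distances, has the form
$$B=B_0+r^2B_1$$
with $B_0,B_1$ constant.

\begin{lemma}\label{lem_limit}
As $r\to0$, the matrix $q$ stays bounded. Moreover, $\Gamma$ is not connected.
\end{lemma}

\begin{proof}
By assumption some distance $r_{ij}$ is a positive constant. We will show that $i$ and $j$ lie in different components of $\Gamma$.

If $\gamma=0$, the solution is real and its distances are bounded, so $q$ is bounded. By the triangle inequality, the distance between two bodies in the same component tends to $0$. This settles the case $\gamma=0$.

If $\gamma\ne0$, then $1/\sqrt P$ is bounded on $(0,r_1]$. With $C$ denoting various constants, (\ref{eq_rODE}) gives
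$$|v(r)|\le C+C\int_r^{r_1}\frac{|q(\rho)|}{\rho^2}\,d\rho,\qquad |q(r)|\le C+C\int_r^{r_1}\sigma\,|v(\sigma)|\,d\sigma .$$
Substituting the first inequality into the second and changing the order of integration, we get $|q(r)|\le C+C\int_r^{r_1}|q(\rho)|\,d\rho$. By Gronwall's inequality $q$ is bounded, and then $v=O(r^{-1})$.

Now consider the identity
$$\ddot B=2vv^T-AB-BA^T.$$
By (\ref{eq_LJ}) the left side is $O(r^{-1})$. The right side is $-r^{-3}(NB_0+B_0N^T)+O(r^{-2})$. Hence $NB_0+B_0N^T=0$. If $y,y'$ are eigenvectors of $N^T$ with positive eigenvalues $\nu,\nu'$, it follows that $(\nu+\nu')\,y^TB_0y'=0$. So the quadratic form $B_0$ vanishes on the span of these eigenvectors, which is the annihilator of $\ker N$.

If $i$ and $j$ were in the same component, the difference of standard basis vectors $y=e_i-e_j$ would belong to this annihilator. Then $r_{ij}^2=y^TBy=r^2\,y^TB_1y$ could not be a positive constant.
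\end{proof}

Let $K$ be a component of $\Gamma$ containing an edge and let $K'$ be another component. Denote their total masses by $M,M'$, their moments of inertia about their own centers of mass by $J,J'$, and the difference of these two centers of mass by $w$. Then
$$\sum_{i\in K,\ j\in K'}m_im_jr_{ij}^2=MM'\,w\cdot w+M'J+MJ'.$$
The left side is constant, since no edge of $\Gamma$ joins $K$ to $K'$. Both $J$ and $J'$ are affine functions of $r^2$. The coefficient of $r^2$ is positive for $J$ and nonnegative for $J'$. Therefore
$$w\cdot w=\text{const}-\kappa r^2,\qquad\kappa>0,$$
and by (\ref{eq_LJ}) the second time derivative of $w\cdot w$ is unbounded as $r\to0$.

On the other hand, the forces along the edges of $\Gamma$ act within components, so they do not accelerate the center of mass of $K$ or of $K'$. Thus $\ddot w$ is a linear combination of the positions with constant coefficients, and it is bounded by Lemma~\ref{lem_limit}. The function $dt/dr=r/\sqrt P$ is bounded near $r=0$, so $\dot w$ is also bounded. Hence
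$$\frac{d^2}{dt^2}\,(w\cdot w)=2\,\dot w\cdot\dot w+2\,w\cdot\ddot w$$
is bounded. This contradiction proves Theorem~\ref{th_unhinged}. \qed

\end{document}
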